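\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lema}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\TT}{\mathbb T}
\newcommand{\Sph}{\mathbb S}
\newcommand{\Zp}{\widehat{\mathbb Z}_p}
\newcommand{\cp}{\mathbb{C}P}
\newcommand{\sS}{\mathcal S}
\newcommand{\DIFF}{\mathrm{DIFF}}
\newcommand{\TOP}{\mathrm{TOP}}
\newcommand{\CAT}{\mathrm{CAT}}
\newcommand{\Nm}{\mathrm{Nm}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator*{\holim}{holim}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title[Homotopy linearity of smooth $\cp^n$-bundles]{Smooth bundles of complex projective spaces\\ are homotopy linear in a stable range}
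\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 57R65, 57S05, 55R15}

\keywords{complex projective space, smooth bundle, block diffeomorphism, higher smooth surgery structure set, Segal conjecture}


\begin{abstract}
We classify smooth $\cp^n$-bundles with a fiberwise generator of $H^2$ up to fiber homotopy equivalence, when $n$ is large compared with the dimension of the base. Each is equivalent to the projectivization of a unique complex vector bundle. As applications, we determine in every fixed degree and for large $n$ the map from self-equivalences of $\cp^n$ to its higher smooth structure sets, and we compute the limit of the torsion normal invariants. The torsion in the homotopy groups of the diffeomorphism group of $\cp^n$ has unbounded rank as $n$ grows.
\end{abstract}

\maketitle

\section{Introduction}

Kalu\v zn\'y and Macko \cite{KM1} showed that for $2n+k\geq5$ the higher smooth structure sets of $\cp^n$ have the form
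\begin{equation}
 \sS_{n,k}:=\sS_\partial^{\DIFF}(\cp^n\times D^k)\cong\Z^{t_{n,k}}\oplus T_{n,k},
\end{equation}
with an explicit rank $t_{n,k}$ and a finite group $T_{n,k}$. In \cite{KM2} they computed $T_{n,k}$ for $n,k\leq6$, up to some extension problems. These groups compare the monoid $G(\cp^n)$ of self-equivalences with the group of block diffeomorphisms, through the exact sequence
\begin{equation}\label{eq:les}
 \pi_{k+1}G(\cp^n)\xrightarrow{\partial_{k+1}}\sS_{n,k+1}\to\pi_k\widetilde{\DIFF}(\cp^n)\to\pi_kG(\cp^n)\xrightarrow{\partial_k}\sS_{n,k}.
\end{equation}
To get from structure sets to diffeomorphisms one has to know $\partial_k$. In other words, one has to know which $\cp^n$-fibrations can be made smooth. The application to mapping class groups in \cite[Sec.~2]{KM2} uses that $\partial_1=0$.

Recall that the source of $\partial_k$ is known in terms of stable homotopy by the work of Becker and Schultz \cite{BS}. Let $A_k$ be the torsion subgroup of $\pi^s_{k-1}(\cp^\infty_+)$. Then
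\begin{equation}\label{eq:piG}
 \pi_kG(\cp^n)\cong\pi_kPU(n+1)\oplus A_k,\qquad 1\leq k\leq 2n;
\end{equation}
see Lemma~\ref{lema:trace}. For $k\geq2$ the whole stable stem $\pi^s_{k-1}$ is a summand of $A_k$, so there are many fibrations which are not projective bundles. The first values are as follows; see \cite{Mosher}.
\[
\begin{array}{|c|c|c|c|c|c|c|}\hline
 k&1&2&3&4&5&6\\ \hline
 A_k&0&\Z_2&\Z_2&\Z_{24}&0&\Z_2\\ \hline
\end{array}
\]

In this article we show that for large $n$ none of these additional fibrations is smoothable. The result holds over every finite base complex, with a bound on $n$ that depends only on the dimension of the base. No computation of stable stems is needed. The same method describes, for all $k$, the torsion normal invariants which persist as $n\to\infty$.

\section{The Main Theorems}

Base spaces are connected finite CW complexes, and in the statements of this section $n\geq3$. A \emph{polarized $\cp^n$-fibration} $(E,x)$ over $B$ is a fibration $E\to B$ with fibers homotopy equivalent to $\cp^n$, together with a class $x\in H^2(E;\Z)$ that restricts to a generator on each fiber. An \emph{equivalence} is a fiber homotopy equivalence preserving $x$. A complex vector bundle $W$ of rank $n+1$ gives the example $P(W)$, with $x=c_1(\mathcal O(1))$.

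\begin{thm}\label{thm:linear}
For every $d$ there is an integer $N(d)$ with the following property. Let $(E,x)$ be a polarized $\cp^n$-fibration over $B$, where $\dim B\leq d$ and $n\geq N(d)$. Suppose that one of the following holds.
\begin{enumerate}
\item[(a)] $E$ is fiber homotopy equivalent to a smooth bundle, that is, to a bundle with a closed smooth fiber $M$ and structure group $\DIFF(M)$.
\item[(b)] $B$ is a closed smooth manifold, and the total space $E$ is homotopy equivalent to a closed smooth manifold.
\end{enumerate}
Then $(E,x)$ is equivalent to $P(W)$ for a complex vector bundle $W$, which is unique up to isomorphism.
\end{thm}

The fiber $M$ may be any smooth homotopy $\cp^n$. Projective bundles satisfy (a), and also (b) if $B$ is a closed smooth manifold. So in this range smoothability is equivalent to linearity. We choose $N$ non-decreasing, with $N(d)\geq d$.

\begin{cor}\label{cor:classification}
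Let $\dim B\leq d$ and $n\geq N(d)$. The equivalence classes of polarized smooth $\cp^n$-bundles over $B$ are in bijection with $\widetilde K(B)$. If $H^*(B;\Z)$ is torsion-free, such a class is determined by the $H^*(B;\Z)$-algebra $H^*(E;\Z)$ and its element $x$.
\end{cor}

The next theorem determines the kernel of $\partial_k$ in \eqref{eq:les}.

\begin{thm}\label{thm:block}
Let $k\geq1$ and $n\geq N(k+1)$. The images of $\pi_k\DIFF(\cp^n)$ and of $\pi_k\widetilde{\DIFF}(\cp^n)$ in $\pi_kG(\cp^n)$ both equal $\pi_kPU(n+1)$, and $\partial_k$ embeds $A_k$ in $T_{n,k}$. If $n\geq N(k+2)$, then
\[
 \pi_k\widetilde{\DIFF}(\cp^n)\cong\pi_kPU(n+1)\oplus\big(\sS_{n,k+1}/A_{k+1}\big).
\]
\end{thm}

By \cite[Lemma 4.1]{KM1}, the torsion subgroup of $[\Sigma^k\cp^n,G/O]$ is the cokernel of $[\Sigma^k\cp^n,O]\to[\Sigma^k\cp^n,G]$, denoted $\coker[\Sigma^k\cp^n,\Omega J]$. It is tabulated for $n,k\leq6$ in \cite[Sec.~3]{KM2}.

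\begin{thm}\label{thm:limit}
For every $k\geq1$,
\[
 \varprojlim_n\ \coker[\Sigma^k\cp^n,\Omega J]\cong\prod_{i=0}^\infty A_k.
\]
For every $r$ and all $n$ sufficiently large in terms of $k$ and $r$, the kernel of the forgetful map $T_{n,k}\to\sS^{\TOP}_\partial(\cp^n\times D^k)$ contains a subgroup isomorphic to $(A_k)^r$.
\end{thm}

\begin{cor}\label{cor:diff}
Let $k\geq1$ and let $p$ be a prime dividing $|A_{k+1}|$, for instance one dividing $|\pi_k^s|$. For every $r$, the group $\pi_k\DIFF(\cp^n)$ contains $(\Z_p)^r$ for all sufficiently large $n$.
\end{cor}

For example, the $2$-torsion of $\pi_1\DIFF(\cp^n)$ has rank tending to infinity. The last theorem shows that Theorem~\ref{thm:linear} needs much more than the range in \eqref{eq:piG}, and that condition (b) cannot be replaced by its topological version.

\begin{thm}\label{thm:sharp}\
\begin{enumerate}
\item Let $p\geq5$ be a prime and $p-1\leq n<p(p-2)$. There is a polarized $\cp^n$-fibration over $S^{2p-1}$ which satisfies \textup{(b)} and is not equivalent to any $P(W)$. Thus $N(d)\geq(d+1)(d-3)/4$ for $d=2p-1$.
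\item Let $n\geq N(k+1)$ and $0\neq g\in 2A_k$. The total space of the $\cp^n$-fibration over $S^{k+1}$ with clutching class $g$ is homotopy equivalent to a closed topological manifold, but not to a closed smooth manifold.
\end{enumerate}
\end{thm}

\begin{remark}[Earlier Work]
Sasao \cite{Sasao} studied the map $PU(n+1)\to G(\cp^n)$ and showed in particular that it is an isomorphism on $\pi_1$. Rational invariants of smooth $\cp^n$-bundles are studied in \cite{Berglund}. They do not see the finite groups $A_k$.

The stable description of equivariant self-maps of spheres is due to Becker and Schultz \cite{BS}. The splitting off of the unitary group goes back to Segal \cite{Segal}. Its relation to the circle transfer is studied by Mann, Miller and Miller \cite{MMM} and by Madsen and Schlichtkrull \cite{MS}. The idea of testing such self-maps by normal invariants over projective spaces occurs in Schultz's work on circle actions on homotopy spheres; see \cite{Schultz}. Our Lemma~\ref{lema:segal} is a form of the Segal conjecture for the circle, see Feshbach \cite{Feshbach}, and the product decomposition of the cohomotopy of $\cp^\infty$ used for Theorem~\ref{thm:limit} is a known consequence. In degree $k=0$ no torsion class persists for all $n$. Compare the work of Hou, Kong and Xu \cite{HKX} on exotic smooth structures on $\cp^n$.
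\end{remark}

\begin{remark}[Methods and Organization]
A polarized fibration is the same thing as a certain spherical fibration over $B\times\cp^\infty$. We set this up in Section~\ref{sec:spaces}. The proof then works one prime $p$ at a time, modulo classes pulled back along the self-map of $\cp^\infty$ of degree $p$.

In Section~\ref{sec:segal} we deduce from the Segal conjecture that this quotient retains the $p$-adic information about the fibration. Moreover, the obstruction to linearity is already detected on a finite skeleton $\cp^m$, uniformly in $B$. In Section~\ref{sec:normal} we show that smoothability makes the spherical fibration a vector bundle over $B\times\cp^m$. By the Adams conjecture, in the same quotient every vector bundle becomes equivalent to one of the form $W\otimes H$. The main theorems are proved in Section~\ref{sec:proofs}.
\end{remark}

\begin{remark}
The number $N(d)$ comes from a finiteness argument, and we obtain no explicit upper bound. We do not treat fibrations which admit no polarization, and we do not compute the individual groups $T_{n,k}$. Since $A_1=0$, our results add nothing to the computation of mapping class groups in \cite{KM2}.
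\end{remark}

\section{The Classifying Spaces}\label{sec:spaces}

Let $\TT$ be the circle group, $H=\mathcal O(1)$ the Hopf bundle over $B\TT=\cp^\infty$, and $\Sph$ the sphere spectrum with trivial action. We write $\Map$ for mapping spaces and $\map$ for mapping spectra. Thus $\Sph^{h\TT}=\map(B\TT_+,\Sph)$. For a spectrum $X$ with $\TT$-action there is a natural cofiber sequence
\begin{equation}\label{eq:norm}
 \Sigma X_{h\TT}\xrightarrow{\Nm}X^{h\TT}\to X^{t\TT}.
\end{equation}
The norm $\Nm$ is an equivalence if $X=\Sigma^\infty Y_+$ for a finite free $\TT$-complex $Y$; see \cite[Sec.~I.4]{NS}.

If $(E,x)$ is polarized, the map $E\to B\times B\TT$ has homotopy fiber $S^{2n+1}$. Denote this spherical fibration by $\sigma_E$. Its restriction to each $\{b\}\times B\TT$ is equivalent to the sphere bundle $S((n+1)H)$. Conversely, the total space of any spherical fibration with this property is a polarized $\cp^n$-fibration over $B$. Hence equivalence classes of polarized fibrations are classified by the component
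\[
 BF_n\subset\Map\big(B\TT,BG(S^{2n+1})\big)
\]
of $S((n+1)H)$. Its loop space is the monoid of equivariant self-equivalences of the free $\TT$-space $S(V)$, where $V=\CC^{n+1}$. By the next lemma this is all of $F_n=\Map_\TT(S(V),S(V))$. The inclusion $U(n+1)\subset F_n$ corresponds to projectivization, and
\begin{equation}\label{eq:sigmaPW}
 \sigma_{P(W)}=S(W\otimes H).
\end{equation}
Join with $S(\CC)$ gives maps $F_n\to F_{n+1}$. Let $F$ be their colimit. Stabilizing the spherical fibration gives a map $BF\to\Map(B\TT,BG)$. For $k\geq1$ it induces
\[
 \sigma\colon\pi_kF\to\pi_k\Map(B\TT,G)\cong\pi_k\Sph^{h\TT}.
\]

The following is essentially the theorem of \cite{BS}. We include a proof, since we need to identify $\sigma$.

\begin{lema}\label{lema:BS}
The space $F_n$ is connected, and for $1\leq k\leq2n$ we have $\pi_kF_n\cong\pi_kF\cong\pi^s_{k-1}(B\TT_+)$. Under this isomorphism $\sigma$ is, up to sign, induced by $\Nm\colon\Sigma\Sph_{h\TT}\to\Sph^{h\TT}$.
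\end{lema}

\begin{proof}
Consider the cofiber sequence $S(V)_+\to S^0\xrightarrow{a}S^V$. Let $F_n'$ be the space of self-maps of $\Sigma^\infty S^V$ under $\Sph$, in spectra with $\TT$-action. Unreduced suspension defines $F_n\to F_n'$.

Since $S^V$ is the unreduced suspension of $S(V)$, the space $F_n'$ consists of the equivariant maps from $S(V)$ to the space of paths from $0$ to $\infty$ in $QS^V$. The map from $S(V)$ to this path space is, non-equivariantly, the stabilization $S^{2n+1}\to QS^{2n+1}$. It is $(4n+1)$-connected. As $S(V)$ is free with orbit space of dimension $2n$, the map $F_n\to F_n'$ is $(2n+1)$-connected.

Stably, the restriction $\map(S^V,S^V)\to\map(S^0,S^V)$ is the map $a\colon\Sph\to\Sigma^\infty S^V$, whose fiber is $\Sigma^\infty S(V)_+$. Subtracting the identity and applying \eqref{eq:norm} therefore gives
\[
 F_n'\simeq\Omega^\infty(\Sigma^\infty S(V)_+)^{h\TT}\simeq Q(\Sigma\cp^n_+).
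\]
Stabilization is smash product with $S^{\CC}$, so it corresponds to the inclusion $S(V)\subset S(V\oplus\CC)$. Forgetting the structure under $\Sph$ corresponds to $S(V)_+\to S^0$. The claims follow from the naturality of the norm.
\end{proof}

\begin{lema}\label{lema:trace}
There is an invariant $w(E,x)\in K(B)$ of polarized fibrations, natural in $B$, with $w(P(W))=[W]$. For $k\geq1$ we have $\pi_kF=\pi_kU\oplus A_k$. For $1\leq k\leq2n$ the map $\pi_kF_n\to\pi_kG(\cp^n)$ is onto, and \eqref{eq:piG} holds.
\end{lema}

\begin{proof}
Let $L$ be the line bundle over $E$ with $c_1(L)=-x$. By the Leray--Hirsch theorem, $K(E)$ is a free $K(B)$-module on $1,L,\dots,L^n$. Define $w(E,x)$ as the trace of multiplication by $L$. For $P(W)$, the relation $\sum_i(-1)^i\Lambda^iW\cdot L^{n+1-i}=0$ shows that this trace is $[W]$.

For $B=S^{k+1}$ and large $n$, the invariant $w-(n+1)$ defines a map $\pi_kF\to\widetilde K(S^{k+1})=\pi_kU$. It is additive by naturality for the pinch map, and it is left inverse to $\pi_kU\to\pi_kF$. By Lemma~\ref{lema:BS}, $\pi_kF$ is finitely generated, of the same rank as the torsion-free group $\pi_kU$. So the kernel is the torsion subgroup $A_k$.

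Passing to orbit spaces gives a fibration from $F_n$ to the identity component of $G(\cp^n)$, with fiber $\Map(\cp^n,\TT)\simeq\TT$. The remaining claims follow by comparing it with $\TT\to U(n+1)\to PU(n+1)$, since $\pi_1\TT$ injects into $\pi_1U(n+1)=\pi_1F_n$.
\end{proof}

We need these constructions as maps of spectra. Fiberwise join makes $\coprod_{n\geq-1}BF_n$ an $E_\infty$-monoid, where $BF_{-1}$ is a point. The $BF_n$ are simply connected, so its group completion is $\Z\times BF$ by the group completion theorem \cite{McDS}. The assignment \eqref{eq:sigmaPW} and the stabilization of spherical fibrations are symmetric monoidal. On identity components we obtain maps
\begin{equation}\label{eq:spectra}
 \mathbf{bu}\xrightarrow{\ j\ }\mathbf f\xrightarrow{\ \sigma\ }\map(B\TT_+,\mathbf{bg}).
\end{equation}
Here $\mathbf{bu},\mathbf f,\mathbf{bg}$ are the connective spectra with infinite loop spaces $BU,BF,BG$. Let $\mathbf a$ be the cofiber of $j$. Both $\mathbf f$ and $\mathbf a$ have homotopy groups only in degrees $\geq2$, and $\pi_{k+1}\mathbf a=A_k$.

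Choose a base point in $B$, and write $[B,\mathbf e]$ for the reduced cohomology group $[\Sigma^\infty B,\mathbf e]$. Suppose that $\dim B\leq2n$. By Lemma~\ref{lema:BS}, polarized $\cp^n$-fibrations over $B$ are classified by $[B,\mathbf f]$. Vector bundles of rank $n+1$ are classified by $[B,\mathbf{bu}]=\widetilde K(B)$. If $u\in[B,\mathbf f]$ is the class of $(E,x)$, then $\sigma(u)$ is the stable spherical fibration $\sigma_E-(n+1)H$, and
\begin{equation}\label{eq:criterion}
 (E,x)\text{ is equivalent to some }P(W)\iff u\text{ maps to }0\in[B,\mathbf a].
\end{equation}

\section{The Linearity Obstruction}\label{sec:segal}

Fix a prime $p$, and write $\Zp$ for the $p$-adic integers. Let
\[
 \phi\colon\cp^\infty\to\cp^\infty,\qquad[z_0:z_1:\dots]\mapsto[z_0^p:z_1^p:\dots].
\]
This is a model of $B\TT\to B(\TT/C_p)$. It preserves each $\cp^m$, and $\phi^*H=H^p$. Put
\[
 M_k=\pi_k\big((\Sph^{h\TT})^\wedge_p\big)=\varprojlim_m\ \pi_s^{-k}(\cp^m_+)\otimes\Zp .
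\]

\begin{lema}\label{lema:segal}
The map $(\Nm,\phi^*)\colon\Sigma\Sph_{h\TT}\vee\Sph^{h\TT}\to\Sph^{h\TT}$ is an equivalence after $p$-completion. In particular, $\phi^*$ is injective on every $M_k$, and for $k\geq1$
\begin{equation}\label{eq:split}
 (\sigma,\phi^*)\colon(\pi_kF\otimes\Zp)\oplus M_k\xrightarrow{\ \cong\ }M_k.
\end{equation}
\end{lema}

\begin{proof}
We use two theorems. First, for bounded below $X$ the natural map $X^{t\TT}\to(X^{tC_p})^{h(\TT/C_p)}$ is a $p$-completion \cite[Lemma II.4.2]{NS}. Second, the composite $\Sph\to\Sph^{hC_p}\to\Sph^{tC_p}$ is a $p$-completion. This is the Segal conjecture for $C_p$, proved by Lin and Gunawardena; see \cite{Lin,AGM}.

By the first theorem and \eqref{eq:norm}, it suffices to show that
\[
 \Sph^{h(\TT/C_p)}\xrightarrow{\phi^*}\Sph^{h\TT}=(\Sph^{hC_p})^{h(\TT/C_p)}\to(\Sph^{tC_p})^{h(\TT/C_p)}
\]
is an equivalence after $p$-completion. This composite is obtained from the map in the second theorem by taking homotopy fixed points, and these preserve mod $p$ equivalences. Formula \eqref{eq:split} follows from Lemma~\ref{lema:BS}.
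\end{proof}

We now pass to finite skeleta. Define towers of spectra
\[
 \mathbf p_m=\map(\cp^m_+,\mathbf{bg})_{(p)},\qquad\mathbf c_m=\operatorname{cofiber}(\phi^*\colon\mathbf p_m\to\mathbf p_m).
\]
All their homotopy groups are finite $p$-groups. Restricting and localizing $\sigma$ gives compatible maps $\sigma_m\colon\mathbf f\to\mathbf p_m$.

\begin{lema}\label{lema:uniform}
For every $d$ there is $m_0=m_0(p,d)$ with the following property. Let $m\geq m_0$, $\dim B\leq d$ and $u\in[B,\mathbf f]$. If $\sigma_m(u)\in\phi^*[B,\mathbf p_m]$, then $u$ maps to zero in $[B,\mathbf a]_{(p)}$.
\end{lema}

\begin{proof}
\textbf{(1) The limit of the tower.} For $k\geq1$ we have $\varprojlim\pi_{k+1}\mathbf p_m=M_k$. The group $\pi_1\mathbf p_m$ is the $p$-primary part of the group of units of $\pi_s^0(\cp^m_+)=\Z\oplus I$, where $I$ is a finite nilpotent ideal. It is thus $1+I_{(p)}$, multiplied by $\{\pm1\}$ if $p=2$. So $\varprojlim\pi_1\mathbf p_m$ embeds as a subset of $M_0$, compatibly with $\phi^*$. By Lemma~\ref{lema:segal}, $\phi^*$ is injective on $\varprojlim\pi_i\mathbf p_m$ for all $i\geq1$.

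Inverse limits are exact on towers of finite groups. The long exact sequences of the cofibers and \eqref{eq:split} therefore give
\[
 \pi_{k+1}\mathbf f\otimes\Zp\xrightarrow{\ \cong\ }M_k/\phi^*M_k\cong\varprojlim_m\pi_{k+1}\mathbf c_m,\qquad k\geq1.
\]
The maps $\mathbf f\to\mathbf c_m$ lift canonically to the covers $\mathbf c_m'=\tau_{\geq2}\mathbf c_m$. We have shown that $\mathbf f\to\holim\mathbf c_m'$ is a $p$-completion, and hence a mod $p$ equivalence.

\textbf{(2) Factorization at a finite stage.} Let $\mathbf d_m$ be the cofiber of $\mathbf f\to\mathbf c_m'$. By (1), $\holim(\mathbf d_m/p)=0$. The groups $\pi_i(\mathbf d_m/p)$ are finite, so for each $i$ their inverse limit vanishes and their tower is pro-zero.

The spectra $\mathbf d_m/p$ are connective. By induction over their Postnikov towers, each tower $H_i(\mathbf d_m/p;\Z)=H_i(\mathbf d_m;\Z_p)$ is also pro-zero. Thus $\colim_mH^i(\mathbf d_m;\Z_p)=0$ for all $i$.

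The spectrum $\mathbf k=\tau_{\leq d}\mathbf a_{(p)}$ has finitely many non-zero homotopy groups, each a finite $p$-group. It is therefore built by finitely many extensions from shifts of the mod $p$ Eilenberg--Mac\,Lane spectrum. It follows that
\[
 \colim_m\,[\Sigma^{-1}\mathbf d_m,\mathbf k]=0.
\]
The composites $\Sigma^{-1}\mathbf d_m\to\mathbf f\to\mathbf k$ are compatible in $m$. So they are null for all $m\geq m_0$, where $m_0$ depends only on $p$ and $d$. For such $m$, the map $\mathbf f\to\mathbf k$ factors through $\mathbf c_m'$.

\textbf{(3) Conclusion.} By hypothesis, $u$ maps to zero in $[B,\mathbf c_m]$. The kernel of $[B,\mathbf c_m']\to[B,\mathbf c_m]$ is a quotient of $[\Sigma B,\tau_{\leq1}\mathbf c_m]$, which vanishes because $B$ is connected. Thus $u$ maps to zero in $[B,\mathbf c_m']$, and by (2) also in $[B,\mathbf k]$. Since $\dim B\leq d$, the last group is $[B,\mathbf a]_{(p)}$.
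\end{proof}

\section{The Normal Fibration}\label{sec:normal}

We call a stable spherical fibration \emph{reducible} if it lies in the image of $J\colon[-,BO]\to[-,BG]$. We also write $J$ for the composite with realification.

\begin{lema}\label{lema:spivak}
Suppose that $(E,x)$ satisfies \textup{(a)} or \textup{(b)} of Theorem~\ref{thm:linear}, and that $\dim B+2m\leq2n+1$. Then the restriction of $\sigma_E$ to $B\times\cp^m$ is reducible.
\end{lema}

\begin{proof}
Put $Y=B\times\cp^m$, denote the restriction by $\tau$, and let $q\colon Z\to Y$ be its total space. The fiber is $S^{2n+1}$, so $q$ has a section. It is therefore enough to prove that $q^*\tau$ is reducible. We prove this without any restriction on dimensions.

Assume (b). The space $Z$ is the homotopy pullback of $E\to B\TT\leftarrow\cp^m$. Hence it is also the sphere bundle of the vector bundle $(m+1)H$ over $E$. In particular, $Z$ is homotopy equivalent to a closed smooth manifold.

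Let $\xi=\nu_Y-\tau$, where $\nu_Y$ is the stable normal bundle. There is a cofiber sequence of Thom spectra
\[
 Z^{q^*\xi}\to Y^\xi\to Y^{\xi+\tau}=Y^{\nu_Y}\to\Sigma Z^{q^*\xi}.
\]
The top cell of $Y^\xi$ lies $2n+2$ dimensions below that of $Y^{\nu_Y}$, so the last map is an isomorphism on the top homology group $\Z$. The Pontryagin--Thom collapse of $Y$ then shows that the fundamental class of $Z^{q^*\xi}$ is spherical. By uniqueness of the Spivak fibration \cite{Spivak}, $q^*\xi$ is the normal fibration of $Z$. This is reducible, and hence so is $q^*\tau=q^*\nu_Y-q^*\xi$.

Assume (a). Choose a compact smooth manifold with non-empty boundary which is homotopy equivalent to $B$, and let $B'$ be its double. There are maps $B\to B'\to B$ whose composite is homotopic to the identity. The pullback of a smooth bundle to $B'$ is isomorphic to one whose total space is a closed smooth manifold. We apply the previous case over $B'$, and then pull back to $B$.
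\end{proof}

We return to the prime $p$ and the notation of Section~\ref{sec:segal}.

\begin{lema}\label{lema:adams}
Let $m$ be even, and let $R\subseteq[B,\mathbf p_m]$ be the image of
\[
 J\colon\widetilde{KO}(B\wedge\cp^m_+)\to[B\wedge\cp^m_+,BG]_{(p)}=[B,\mathbf p_m].
\]
Then $R=\sigma_mj\widetilde K(B)+\phi^*R$.
\end{lema}

\begin{proof}
By \eqref{eq:sigmaPW} we have $\sigma_mj(\zeta)=J(\zeta\otimes H)$, so the right side is contained in $R$. As $R$ is a finite $p$-group, we may localize the $K$-groups at $p$ without changing their images.

Write $\widetilde{KO}(B\wedge\cp^m_+)=\widetilde{KO}(B)\oplus\widetilde{KO}(B\wedge\cp^m)$. The first summand is fixed by $\phi^*$. We claim that the second consists of realifications of complex classes.

Each quotient $\cp^{2i}/\cp^{2i-2}$ is stably an even suspension of the cone $C\eta$. By Wood's equivalence $KO\wedge C\eta\simeq KU$, the $KO$-module $\map(\cp^m,KO)$ is an iterated extension of copies of $KU$. The extensions split, because the odd homotopy groups of $\map_{KO}(KU,KU)\simeq\map(C\eta,KU)$ vanish. So $\eta$ acts trivially on $\widetilde{KO}{}^*(B\wedge\cp^m)$. The claim follows from the exactness of the Bott sequence $\widetilde K^0\to\widetilde{KO}{}^0\xrightarrow{\eta}\widetilde{KO}{}^{-1}$.

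It remains to consider $J(\xi\otimes H^i)$ for $\xi\in\widetilde K(B)$ and $i\geq0$. If $p\mid i$, this element is $\phi^*J(\xi\otimes H^{i/p})$. Suppose that $p\nmid i$. The Adams operation $\Psi^i$ is an automorphism of $\widetilde K(B)_{(p)}$, since it acts on the quotients of the skeletal filtration by powers of $i$. Write $\xi=\Psi^i\zeta$, so that $\xi\otimes H^i=\Psi^i(\zeta\otimes H)$. By the Adams conjecture \cite{Quillen}, over a finite complex $J(\Psi^iy-y)$ is annihilated by a power of $i$. Hence in $R$ we have
\[
 J(\xi\otimes H^i)=J(\zeta\otimes H)=\sigma_mj(\zeta).\qedhere
\]
\end{proof}

For $g\in\pi_kG(\cp^n)$, let $E_g\to S^{k+1}$ be the fibration with clutching class $g$. If $1\leq k\leq2n$, then $E_g$ admits a polarization by Lemma~\ref{lema:trace}.

\begin{lema}\label{lema:clutch}
Let $\CAT=\DIFF$ or $\TOP$. If $g$ lifts to $\pi_k\widetilde{\CAT}(\cp^n)$, then $E_g$ is homotopy equivalent to a closed $\CAT$-manifold.
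\end{lema}

\begin{proof}
A lift is represented by an automorphism $h$ of $\cp^n\times D^k$ which is the identity near the boundary. A linear homotopy in the disc coordinate deforms $h$, relative to the boundary, to the fiber-preserving map $(z,t)\mapsto(\mathrm{pr}_1h(z,t),t)$. This map represents $g$. Extend $h$ by the identity to $\cp^n\times S^k$. Then the closed manifold $(\cp^n\times D^{k+1})\cup_h(\cp^n\times D^{k+1})$ is homotopy equivalent to $E_g$.
\end{proof}

\section{Proofs of Main Theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Let $\mathcal P$ be the finite set of primes dividing $|A_1|\cdots|A_{d-1}|$. For $\dim B\leq d$, the group $[B,\mathbf a]$ is finite, and only primes from $\mathcal P$ divide its order. Choose an even $m\geq2$ with $m\geq m_0(p,d)$ for all $p\in\mathcal P$, and take $N(d)\geq m+d$.

Let $u\in[B,\mathbf f]$ be the class of $(E,x)$. By Lemma~\ref{lema:spivak}, the fibration $\sigma(u)=\sigma_E-(n+1)H$ is reducible over $B\times\cp^m$. It is trivial over $\{b_0\}\times\cp^m$, where $b_0$ is the base point. From a reduction we may therefore subtract the pullback of its restriction to this subspace. This gives a reduction in $\widetilde{KO}(B\wedge\cp^m_+)$.

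Let $p\in\mathcal P$. By Lemma~\ref{lema:adams} there is $\zeta\in\widetilde K(B)$ with
\[
 \sigma_m(u-j\zeta)\in\phi^*[B,\mathbf p_m].
\]
By Lemma~\ref{lema:uniform}, $u-j\zeta$ maps to zero in $[B,\mathbf a]_{(p)}$. Hence so does $u$. As this holds for all $p\in\mathcal P$, the criterion \eqref{eq:criterion} gives a bundle $W$. Its class in $K(B)$ is $w(E,x)$ by Lemma~\ref{lema:trace}. Since $\dim B\leq2n$, this class determines $W$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:classification}]
The bijection is $P(W)\mapsto[W]-(n+1)$. The relation $\sum_ic_i(W)x^{n+1-i}=0$ recovers the Chern classes of $W$ from $H^*(E;\Z)$ and $x$. If $H^*(B;\Z)$ is torsion-free, the Chern character is injective, so these classes determine $[W]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:block}]
Let $g\in\pi_kG(\cp^n)$ come from $\pi_k\widetilde{\DIFF}(\cp^n)$, and lift it to $u\in\pi_kF_n$. By Lemma~\ref{lema:clutch}, the polarized fibration over $S^{k+1}$ classified by $u$ satisfies (b). Theorem~\ref{thm:linear} gives $u\in\pi_kU(n+1)$, so $g\in\pi_kPU(n+1)$. The reverse inclusions hold because $PU(n+1)$ acts smoothly.

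By \eqref{eq:les} and \eqref{eq:piG}, $\partial_k$ is then injective on the finite group $A_k$. If $n\geq N(k+2)$, the same applies to $\partial_{k+1}$, and \eqref{eq:les} becomes
\[
 0\to\sS_{n,k+1}/A_{k+1}\to\pi_k\widetilde{\DIFF}(\cp^n)\to\pi_kPU(n+1)\to0.
\]
The action of $PU(n+1)$ splits this sequence of abelian groups.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
The groups in the tower are finite, so we may work at one prime $p$. Put $\widehat F=\pi_kF\otimes\Zp$ and $\widehat U=\pi_kU\otimes\Zp$, and let
\[
 \overline M=\varprojlim_m\,[\Sigma^k\cp^m,G]_{(p)}.
\]
This is the quotient of $M_k$ by the subgroup $\pi_k^s\otimes\Zp$ of constant classes, on which $\phi^*$ is the identity. Thus \eqref{eq:split} induces an isomorphism $(\sigma,\phi^*)\colon\widehat F\oplus\overline M\cong\overline M$.

The map $\phi$ has degree $p^l$ on the $2l$-cell, so $\phi^*$ is nilpotent on each finite group $[\Sigma^k\cp^m,G]_{(p)}$. Therefore
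\[
 \Theta\colon\prod_{i\geq0}\widehat F\to\overline M,\qquad(u_i)\mapsto\sum_i(\phi^*)^i\sigma(u_i),
\]
is a well-defined continuous homomorphism. Iterating the splitting shows that $\Theta$ is onto, since the remainders tend to zero. If $\Theta(u_0,u_1,\dots)=0$, the splitting gives $u_0=0$ and $\Theta(u_1,u_2,\dots)=0$. So $\Theta$ is an isomorphism.

Let $R_m\subseteq[\Sigma^k\cp^m,G]_{(p)}$ be the image of $\Omega J$. For even $m$, apply Lemma~\ref{lema:adams} with $B=S^{k+1}$ and divide by the constant classes. We get $R_m=\sigma_m(\widehat U)+\phi^*R_m$. As $\phi^*$ is nilpotent, $R_m$ is the image of $\Theta(\prod\widehat U)$. The latter subgroup is compact, so it equals $\varprojlim R_m$. By exactness of the limit and Lemma~\ref{lema:trace},
\[
 \varprojlim_m\ \coker[\Sigma^k\cp^m,\Omega J]_{(p)}\cong\prod_{i\geq0}\widehat F/\widehat U\cong\prod_{i\geq0}(A_k)_{(p)}.
\]
This proves the first statement.

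For the second we may assume $k\geq2$. The factors $i=1,\dots,r$ form a finite subgroup $(A_k)^r$ of the limit, which injects into $[\Sigma^k\cp^n,G/O]$ for all large $n$. We claim that it maps to zero in $[\Sigma^k\cp^n,G/\TOP]$.

By Sullivan's description of $G/\TOP$, see \cite{MM}, the torsion subgroup of this group is naturally $\bigoplus_l\widetilde H^{4l+2}(\Sigma^k\cp^n;\Z_2)$. So the elements of odd order map to zero. Each $2$-primary element of our subgroup is $\phi^*$ of a torsion element, with $p=2$. Since $\phi^*$ is zero on reduced mod $2$ cohomology, the claim follows.

The surgery obstruction factors through the topological normal invariants. Hence our subgroup lies in the image of $\sS_{n,k}$. Its preimage is finite, because $L_{2n+k+1}(\Z)$ acts on $\sS_{n,k}$ through the finite group $bP_{2n+k+1}$. The preimage lies in the kernel of the forgetful map, because the topological structure set injects into the topological normal invariants. Finally, a finite abelian group with quotient $(A_k)^r$ has a subgroup isomorphic to $(A_k)^r$.
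\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:diff}]
For a finitely generated abelian group $A$, write $\rho(A)$ for the dimension over $\Z_p$ of its subgroup of elements annihilated by $p$. By Theorems~\ref{thm:block} and \ref{thm:limit}, $\rho(\pi_k\widetilde{\DIFF}(\cp^n))$ tends to infinity with $n$.

Put $Q_n=\widetilde{\DIFF}(\cp^n)/\DIFF(\cp^n)$. Hatcher's spectral sequence \cite{Hatcher} has the form
\[
 E^1_{s,t}=\pi_tC(\cp^n\times D^s)\Rightarrow\pi_{s+t+1}Q_n,
\]
where $C$ denotes the concordance space. Fix $t$. By Igusa's stability theorem \cite{Igusa} and the stable parametrized $h$-cobordism theorem \cite{WJR}, for large $n$ the group $E^1_{s,t}$ is $\pi_{t+2}Wh^{\DIFF}(\cp^n)$. This group is independent of $n$ for large $n$, as the inclusions $\cp^n\subset\cp^{n+1}$ are highly connected. It is finitely generated by Dwyer's theorem \cite{Dwyer}, and it is zero for $t=0$ by Cerf's theorem.

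Hence $\pi_kQ_n$ and $\pi_{k+1}Q_n$ are abelian groups with at most $c$ generators, where $c$ is independent of $n$ for large $n$. The exact sequence
\[
 \pi_{k+1}Q_n\to\pi_k\DIFF(\cp^n)\to\pi_k\widetilde{\DIFF}(\cp^n)\to\pi_kQ_n
\]
now gives $\rho(\pi_k\DIFF(\cp^n))\geq\rho(\pi_k\widetilde{\DIFF}(\cp^n))-2c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
\textbf{(1)} Put $k=2p-2\leq2n$. The element $\alpha_1\in\pi^s_{2p-3}\subseteq A_k$ gives a class $g\in\pi_kG(\cp^n)$ of order $p$. The first $p$-torsion in the cokernel of $J$ occurs in degree $2p^2-2p-2$. Below this degree, the groups $\pi_i(G/O)_{(p)}$ are torsion-free and vanish for odd $i$; see \cite[Ch.~5]{MM}.

We have $2n+k\leq2p^2-2p-4$, and $k$ is even. The Atiyah--Hirzebruch spectral sequence therefore shows that $[\Sigma^k\cp^n_+,G/O]$ has no $p$-torsion. As $L_{2n+k+1}(\Z)=0$, the group $\sS_{n,k}$ is a subgroup of it. Thus $\partial_kg=0$, and $E_g$ satisfies (b) by \eqref{eq:les} and Lemma~\ref{lema:clutch}. The fibration $E_g$ is not trivial, while every complex vector bundle of rank $n+1$ over $S^{2p-1}$ is trivial.

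\textbf{(2)} The torsion of $\sS^{\TOP}_\partial(\cp^n\times D^k)$ is annihilated by $2$; see \cite[Sec.~1]{KM2}. By the topological version of \eqref{eq:les}, every element of $2A_k$ lifts to $\pi_k\widetilde{\TOP}(\cp^n)$. Lemma~\ref{lema:clutch} shows that $E_g$ is homotopy equivalent to a closed topological manifold. If it were homotopy equivalent to a closed smooth manifold, Theorem~\ref{thm:linear} would give $g\in\pi_kPU(n+1)\cap A_k=0$.
\end{proof}

\end{document}
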